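\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dam}{\operatorname{dam}}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\ngl}{\mathrm{neg}}
\newcommand{\tm}{t_{\max}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sk}{\mathsf k}
\newcommand{\sd}{\mathsf d}
\newcommand{\sS}{\mathsf s}

\begin{document}
\title{Symmetry Breaking in the Sunflower-Free Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

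\begin{abstract}
The sunflower-free process builds a family of $w$-subsets of $[n]$ by repeatedly adding a random set that completes no sunflower with $r$ petals. Let $N=\binom nw$, let $D$ be the number of sunflowers through a given set, and let $w=n^\alpha$ with $\frac12<\alpha<1$. Bennett and Priestley showed that the final family is larger than $ND^{-1/(r-1)}$ by a factor of order at least $(w^2/n)^{1/(r-1)}$. We raise this factor to $\exp(n^c)$, with $c=c(\alpha)>0$. The usual heuristic for random greedy processes is therefore wrong here by more than any power of $n$. We also locate, asymptotically, the step at which the process leaves the predicted trajectory.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{$r$-sunflower} is a family of $r$ distinct sets whose pairwise intersections are all equal. The common intersection is its \emph{kernel}. Erd\H{o}s and Rado \cite{ER} proved that the largest $w$-uniform family with no $r$-sunflower has between $(r-1)^w$ and $w!(r-1)^w$ members, and conjectured an upper bound $C(r)^w$. The method of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, as refined in \cite{Rao,BCW}, gives $(Cr\log w)^w$.

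We study the families obtained by choosing at random. Start with $I_0=\emptyset$. Call a $w$-subset of $[n]$ \emph{open} at time $t$ if it is not in $I_t$ and forms no $r$-sunflower with $r-1$ members of $I_t$, and let $Q_t$ be the family of open sets. The \emph{sunflower-free process} picks $X_t$ uniformly from $Q_t$ and puts $I_{t+1}=I_t\cup\{X_t\}$, until no set is open. It goes back to Abbott and Exoo \cite{AE}, and was first analyzed by Bennett and Priestley \cite{BP}.

Throughout, $r\ge3$ and $\alpha\in(\frac12,1)$ are fixed, $w=\lfloor n^\alpha\rfloor$, $N=\binom nw$, and $D$ is the number of $r$-sunflowers of $w$-sets that contain a given set. Put
\[
m=ND^{-1/(r-1)}.
\]
An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. The best bound we know of in the literature is the following.

\begin{theorem}[Bennett and Priestley \cite{BP}]\label{thm:BP}
A.a.s.\ the sunflower-free process produces a family of size $\Omega\big((w^2/n)^{1/(r-1)}m\big)$.
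\end{theorem}

Its proof extends the work of Bennett and Bohman \cite{BB} on random greedy independent sets in hypergraphs. Both papers follow the trajectory $|Q_t|\approx N\exp(-(t/m)^{r-1})$ by the differential equation method \cite{Wor}. If this trajectory held to the end, the process would stop after about $(\log N)^{1/(r-1)}m$ steps. The corresponding prediction has the right order for the triangle-free process \cite{BK,FGM}, and Bennett, Frieze, Newman and Pegden \cite{BFNP} proved the corresponding lower bound for the intersecting family process. Bennett and Priestley expected Theorem \ref{thm:BP} to be close to the truth. All of this suggests a positive answer to the next question.

\begin{question}
Does the sunflower-free process stop after $n^{O(1)}m$ steps?
\end{question}

Our main theorem says that the answer is no, for every $r$ and $\alpha$. Let
\[
L=\min\big\{(w^2/n)^{1/6},\,(n/w)^{1/3}\big\},
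\]
which is a positive power of $n$.

\begin{theorem}\label{thm:main}
A.a.s.\ the sunflower-free process produces a family of size at least $e^L\,ND^{-1/(r-1)}$.
\end{theorem}

This follows at once from a description of the number of open sets.

\begin{theorem}\label{thm:open}
A.a.s., uniformly for $t\le e^Lm$,
\[
\log\frac{N}{|Q_t|}=\min\Big\{(t/m)^{r-1},\ \frac{rw}4\Big\}+o(w).
\]
Moreover, for fixed $\varepsilon>0$, a.a.s.\ $|Q_t|=(1+o(1))N\exp(-(t/m)^{r-1})$ whenever $(t/m)^{r-1}\le(\frac r4-\varepsilon)w$.
\end{theorem}

So the predicted trajectory is correct for $(rw/4)^{1/(r-1)}m$ steps, to first order, and no longer. This first phase alone improves Theorem \ref{thm:BP} by a factor of order $(n/w)^{1/(r-1)}$. We do not prove a matching upper bound on the final size, and we do not claim that $L$ is optimal.

\subsection{Discussion of the proof}
Suppose an element lies in more chosen sets than average. A set containing it meets more of the family, so it is less likely to be closed, and the element becomes more popular still. The trajectory is thus unstable. Sections \ref{sec:good}--\ref{sec:dyn} show that the process obeys a mean-field equation, on or off the trajectory. Section \ref{sec:seed} shows that the fluctuations of the degrees are really amplified. Section \ref{sec:late} shows that the resulting bias keeps many sets open for a long time.

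The dominance of popular elements is known for the intersecting family process with much smaller sets \cite{BFMRS}, and escape from unstable equilibria is a classical theme for urn models \cite{Pem}. Our separate treatment of sets with large intersection follows the bad pairs of \cite{BFNP,BP}. We compress the state of the process by Maurey's sampling argument \cite{Pis}, in the spirit of the low-complexity mean-field approximations of Chatterjee and Dembo \cite{CD}.

\subsection{Notation and conventions}
Constants $c,C$ and implied constants depend only on $r$ and $\alpha$, and $n$ is large. Let $\mu$ be the uniform probability measure on $\V=\binom{[n]}w$. We write $\rho(f)$ for an integral and identify sets with their indicators. We write $x\pm y$ for a number in $[x-y,x+y]$, and $R+X$ for $R\cup\{X\}$. Put
\begin{gather*}
p=w/n,\qquad \lambda=w^2/n,\qquad \tm=\lfloor e^Lm\rfloor,\qquad \delta=e^{-\lambda/100},\qquad \Lambda_0=e^{\lambda/\sqrt{\log n}},\\
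T_t=(t/m)^{r-1},\qquad b_t=(r-1)t^{r-2}/m^{r-1}.
\end{gather*}
All times are at most $\tm$. The letter $\Lambda$ stands for any positive quantity bounded by $\Lambda_0^{O(1)}$. It absorbs $n^{O(1)}$ and $e^{O(L)}$. Lemma \ref{lem:cyl} shows that $m=e^{r\lambda/2+O(p\lambda+1)}$.

A quantity is \emph{negligible}, written $\ngl$, if it is $e^{-\omega(w)}$. It stays negligible when multiplied by $e^{O(w)}$, and $\lambda\log n=o(w)$. A subset of $\V$ is \emph{tiny} if its measure is $\exp(-\Omega(w\sqrt{\log n}))$. A function is \emph{$\gamma$-Lipschitz} if exchanging one element of its argument changes it by at most $\gamma$. A measure is \emph{$\gamma$-smooth} if its logarithm is $\gamma$-Lipschitz.

We use Freedman's inequality \cite{Fre}: a martingale with increments at most $c$ rises by $d$, while its predictable variation is at most $v$, with probability at most $\exp(-d^2/(2v+2cd))$. We also use Hoeffding's inequalities \cite{Hoe}. In their martingale form, applied to the $w$ elements of a random set, they give $\mu(e^{\psi-\mu(\psi)})\le e^{w\gamma^2/2}$ for $\gamma$-Lipschitz $\psi$.

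\section{The good event}\label{sec:good}

Let $\nu_t$ be the uniform measure on $Q_t$, and let $\sfl_W$ be the set of $(r-1)$-tuples that form a sunflower with $W$. Thus $\mu^{\otimes(r-1)}(\sfl_W)=(r-1)!/m^{r-1}$. For measures $\rho_0,\rho_1,\dots$ on $\V$ put
\[
\bar\rho_t=\sum_{s<t}\rho_s,\qquad \Phi_t[\rho](W)=\frac1{(r-1)!}\,\bar\rho_t^{\,\otimes(r-1)}(\sfl_W).
\]
For a function $\Psi$ let $\nu^\Psi=e^{-\Psi}\mu/\mu(e^{-\Psi})$. For a sequence of functions, $\Phi_t[\Psi]$ means $\Phi_t$ applied to the measures $\nu^{\Psi_s}$.

Here is the heuristic, which the proofs do not use. If the chosen sets were independent with laws $\rho_s$, then $W$ would be open with probability about $\exp(-\Phi_t[\rho](W))$. So we expect $\nu_t$ to resemble $\nu^{G_t}$, where $G_t=\Phi_t[G]$. The constant solution $G_t=T_t$ is the usual trajectory. Linear perturbations of it grow like $e^{pT_t}$. They start from noise of size $m^{-1/2}\approx e^{-r\lambda/4}$, and so become visible when $T_t\approx rw/4$.

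\subsection{Cylinders}
Two subsets of $[n]$ are \emph{near} if they share more than $w/\sqrt{\log n}$ elements. Two lists are near if a member of one is near a member of the other. Since $\binom wkp^k\le(ewp/k)^k$, the members of $\V$ near a list of $e^{O(\lambda)}$ sets of size at most $w$ form a tiny set. A set is \emph{remote} at time $t$ if it is not near $I_t$.

A \emph{cylinder} $f$ is given by a list of at most $3r$ \emph{roots}, each a subset of $[n]$ of size at most $w$, and a subset $K$ of their union $U$. It is the indicator of $\{X\in\V:X\cap U=K\}$. There are $e^{O(n)}$ cylinders, the constant $1$ among them. Near $f$ means near its roots. With $\hat k=\min\{|K|,\lambda\}$, put
\[
\|f\|_0=e^{-p|U|}(2p)^{|K|},\qquad \|f\|=e^{-p|U|}(2p)^{\hat k/3}.
\]
Note that $\|f\|\ge e^{-O(\lambda\log n)}$, so errors measured by $\|f\|$ absorb negligible terms.

Let $R\subseteq\V$ be a $b$-sunflower with kernel $K$, where $2\le b\le r-1$. Let $C_R$ be the cylinder, with roots $R$, of those $X$ for which $R+X$ is a $(b+1)$-sunflower. Put
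\[
\wt(R)=e^{-(b-1)(r-b)\lambda/2}p^{\hat k/4}.
\]
Single sets and $r$-sunflowers have weight $1$. For any other list, including one with a repeated member, $C_R$, $\|C_R\|$ and $\wt(R)$ are $0$.

A probability measure $\rho$ is \emph{spread} if $\rho\le e^{2rw}\mu$ and $\rho(f)\le2\Lambda_0\|f\|_0+e^{-\frac12w\log\log n}$ for every cylinder $f$. The measure $\mu$ is spread by Lemma \ref{lem:cyl}, and spread measures give negligible mass to tiny sets. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:spread}
Let $\rho$ be spread, and let $f,f_1,f_2,f_3$ be cylinders with at most $r$ roots each. Then
\begin{align}
\rho(f_1f_2f_3)&\le\Lambda e^{p(|U_1|+|U_2|+|U_3|-|U_1\cup U_2\cup U_3|)}\|f_1\|\|f_2\|\|f_3\|,\label{eq:prod}\\
\|C_R\|&\le\Lambda\wt(R)/m&&(|R|=r-1),\label{eq:CR}\\
\rho\big(f\cdot\wt(R+\cdot)\big)&\le\Lambda\|f\|\wt(R)/m&&(1\le|R|\le r-1,\ R\text{ not near }f).\label{eq:star}
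\end{align}
\end{lemma}

The exponential in \eqref{eq:prod} is at most $\Lambda$ if no two of the cylinders are near. Iterating \eqref{eq:star} shows that, for spread measures, $\Phi_t\le\Lambda$ and $\Phi_{t+1}-\Phi_t\le\Lambda/m$.

\subsection{The main technical theorem}
Define
\[
q_t(W)=\sum_{S\in\binom{I_t}{r-2}}\nu_t(C_{S+W}),\qquad H_t=\sum_{s<t}q_s,\qquad G_t=\Phi_t[H].
\]
Call $G_t$ \emph{regular} if $\mu(e^{-G_t})\ge e^{-rw}$ and $\nu^{G_t}(f)\le\Lambda_0\|f\|_0$ for all cylinders $f$. An $(r-1)$-sunflower $R$ is \emph{admissible} at time $t$ if at most $r-2$ members of $I_t$ are near it.

\begin{theorem}\label{thm:tech}
Except with negligible probability, the following holds for all $t\le\tm$. If $G_0,\dots,G_{t-1}$ are regular, then
\begin{equation}\label{eq:MF}
G_t=\Phi_t[G]\pm\Lambda\delta\quad\text{on all of }\V.
\end{equation}
If $G_t$ is regular as well, then $\nu_t$ is spread and
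\begin{align}
|Q_t|&=(1\pm\Lambda\delta)N\mu(e^{-G_t}),\label{eq:Q}\\
\nu_t(f)&\le(1+\Lambda\delta)\nu^{G_t}(f)+\ngl&&\text{for every cylinder }f,\label{eq:up}\\
\nu_t(C_R)&=\nu^{G_t}(C_R)\pm\Lambda\delta\|C_R\|&&\text{for every admissible }R.\label{eq:adm}
\end{align}
\end{theorem}

We prove this in the next two sections. There, every martingale is frozen as soon as $\nu_t$ is not spread or a previously established bound fails. Statements at time $t$ therefore assume that $\nu_0,\dots,\nu_{t-1}$ are spread, and also that $\nu_t$ is spread if they involve it.

\section{Crude bounds}

Let $d_i(R)=\sum\wt(R\cup S)$, summed over $S\in\binom{I_t\setminus R}{i}$.

\begin{lemma}\label{lem:crude}
Except with negligible probability, the following hold at all times.
\begin{enumerate}
\item No two chosen sets are near, and each set of size at most $w$ is near at most $n$ chosen sets.
\item If $|R|+i\le r-1$, then $d_i(R)\le\Lambda$ for $|R|=1$, and $d_i(R)\le\Lambda e^{-(r-2)\lambda/2}$ for $|R|\ge2$.
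\end{enumerate}
\end{lemma}

\begin{proof}
Each $X_t$ is near a given set with negligible conditional probability. So (1) fails with probability at most $\tm^2\ngl+2^n(\tm\ngl)^n$.

For (2), use induction on $i$; the case $i=0$ is the definition of $\wt$. Step $t$ increases $d_i(R)$ by at most $d_{i-1}(R+X_t)\le\Lambda e^{-(r-2)\lambda/2}$. By \eqref{eq:star}, the expected increases total at most $\Lambda d_{i-1}(R)$. Freedman's inequality gives (2) for a fixed $R$ with failure probability $e^{-n^2}$, which allows a union bound.
\end{proof}

For a cylinder $f$ with union of roots $U$, put $\|C_R\|_f=e^{p|U\cap\bigcup R|}\|C_R\|$. This is always at most $p^{\hat k/4}$, where $\hat k$ refers to the kernel of $R$.

\begin{lemma}\label{lem:near}
Let $f$ be a cylinder, and let $S$ range over $\binom{I_t}{r-2}$.
\begin{enumerate}
\item For every $X$, the sum of $\|C_{S+X}\|_f$ over those $S$ for which some member of $S+X$ is not near $f$ is at most $\Lambda e^{-\lambda/2}$.
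\item If $X$ has a spread law, the expected sum over those $S$ for which $S+X$ is near $f$ is at most $\Lambda e^{-\lambda/2}/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j$ members of $S+X$ are near $f$, then $\|C_{S+X}\|_f\le\Lambda e^{j\lambda}\wt(S+X)/m$. There are $n^{O(1)}$ choices for the near members of $S$.

For (1), let $R$ consist of these members and $X$. Then $j\le\min\{|R|,r-2\}$, and the contribution is at most $\Lambda e^{j\lambda}d_{r-1-|R|}(R)/m$. This is at most $\Lambda e^{\lambda-r\lambda/2}$ if $|R|=1$, and at most $\Lambda e^{-\lambda}$ otherwise.

For (2), the case that $X$ is near $f$ is negligible. Otherwise let $R$ be the set of near members of $S$, and integrate over $X$ by \eqref{eq:star}. The contribution is at most $\Lambda e^{|R|\lambda}d_{r-2-|R|}(R)/m^2$, which is bounded in the same way.
\end{proof}

Let $A_t(W,X)=1$ if $W=X$ or $X\in C_{S+W}$ for some $S\in\binom{I_t}{r-2}$, and $A_t(W,X)=0$ otherwise. This is symmetric, and $Q_{t+1}=\{W\in Q_t:A_t(W,X_t)=0\}$. Put $h_t(W)=\nu_t(A_t(W,\cdot))$. By Lemma \ref{lem:crude}, $h_t,q_t\le\Lambda/m$ everywhere. If $W,W'$ are remote and not near each other, then
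\begin{equation}\label{eq:h}
h_t(W)=q_t(W)\pm\Lambda e^{-\lambda/2}/m,\qquad \nu_t\big(A_t(W,\cdot)A_t(W',\cdot)\big)\le\Lambda e^{-\lambda/2}/m.
\end{equation}
To see this, apply \eqref{eq:prod} and Lemma \ref{lem:near}(1) with $f=C_{S+W}$. They bound both $\sum_{S'\ne S}\nu_t(fC_{S'+W})$ and $\sum_{S'}\nu_t(fC_{S'+W'})$ by $\Lambda e^{-\lambda/2}\|f\|$. Now sum over $S$, using Bonferroni's inequality for the first statement.

\section{Dynamic concentration}\label{sec:dyn}

Each of the next three lemmas concerns deterministic data, and fails with probability at most $\exp(-\delta^{-10})$ for each choice of the data.

\subsection{Open sets}
Call $W$ \emph{live} at time $t$ if it is remote and $H_t(W)\le H^*:=w\log\log n$. Define martingales by $M_0(W)=1$ and
\[
M_{t+1}(W)=M_t(W)\frac{1-A_t(W,X_t)}{1-h_t(W)}\ \text{ if $W$ is live},\qquad M_{t+1}(W)=M_t(W)\ \text{ otherwise}.
\]
By \eqref{eq:h}, $M_t=(1\pm\delta^2)\one_{Q_t}e^{H_t}$ on live sets. On remote sets that are not live, $\one_{Q_t}\le2e^{-H^*}M_t$. Everywhere, $M_t\le3e^{H^*}$.

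\begin{lemma}\label{lem:upper}
For $\varphi:\V\to[0,1]$ we have $\mu(\varphi M_t)\le(1+\delta^2)\mu(\varphi)+\exp(-\Omega(w\sqrt{\log n}))$ for all $t$.
\end{lemma}

\begin{proof}
Let $Y_t=\mu(\varphi M_t)$. Its increment is $\E\Theta_t-\Theta_t$, where the expectation is conditional on the past and
\[
\Theta_t=\mu\big(\varphi M_t\one_{\rm live}A_t(\cdot,X_t)/(1-h_t)\big)\ge0.
\]
We have $\E\Theta_t\le\Lambda Y_t/m$. Expand $\Theta_t^2$ as an integral over pairs and treat near pairs trivially. Then \eqref{eq:h} gives $\E\Theta_t^2\le\Lambda e^{-\lambda/2}(Y_t^2+\xi^2)/m$ for some $\xi=\exp(-\Omega(w\sqrt{\log n}))$. Put $y=\mu(\varphi)+\xi$ and stop when $Y_t>2y$. By Freedman's inequality, a rise of $\delta^2y$ has probability at most $\exp(-\delta^4e^{\lambda/2}/\Lambda)$.
\end{proof}

Let $\dam_t(f)$ be the sum of $p^{\hat k/4}$ over the $(r-1)$-sunflowers in $I_t$ all of whose members are near $f$.

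\begin{lemma}\label{lem:lower}
Let $0\le\Psi\le\Lambda$, with $\mu(e^{-\Psi})\ge e^{-2rw}$ and $\nu^\Psi$ spread. Let $f=f_1f_2$, where $f_1,f_2$ are cylinders with at most $r$ roots each that are not near each other. Then for $\psi\in\{1,\Psi\}$ and all $t$,
\[
\nu^\Psi(\psi fM_t)=\nu^\Psi(\psi f)\pm\Lambda\|f_1\|\|f_2\|\big(\delta^2+\dam_t(f)\big).
\]
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{lem:upper}. For the lower bound take $\varphi=\psi e^{-\Psi}f$ in that proof, and measure $Y_t$ and $\Theta_t$ in units of $\mu(e^{-\Psi})\|f_1\|\|f_2\|$. Apply Lemma \ref{lem:upper} to all the functions $e^{-\Psi}fC_R$. With \eqref{eq:prod} and Lemma \ref{lem:near}(1), this gives
\[
\Theta_t\le\Lambda e^{-\lambda/2}+\Lambda\big(\dam_{t+1}(f)-\dam_t(f)\big).
\]
Let $\Theta_t'$ be $\Theta_t$ truncated at the first term on the right. Then $Y_t-Y_0\ge\sum_{s<t}(\E\Theta_s'-\Theta_s')-\Lambda\dam_t(f)$. The martingale here has increments and predictable variation at most $\Lambda e^{-\lambda/2}$, since $\sum_s\E\Theta_s\le\Lambda$. Apply Freedman's inequality.
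\end{proof}

\subsection{Chosen sets}

\begin{lemma}\label{lem:chosen}
Fix spread measures $\rho_0,\dots,\rho_t$, a list $\cL$ of at most $\delta^{-6}$ sets of size at most $w$, a cylinder $f$ with at most $r$ roots, all in $\cL$, and $W\in\V$ not near $\cL$. Suppose that $W$ is remote at time $t$. Suppose also that, for some $\epsilon\ge\delta^2$, we have $\nu_s(C_R)=\rho_s(C_R)\pm\epsilon\|C_R\|$ for all $s<t$ and all admissible $R$ not near $\cL$. Then
\[
\sum_{S\in\binom{I_t}{r-2},\ S\text{ not near }\cL}\rho_t(fC_{S+W})=\frac1{(r-2)!}\big(\bar\rho_t^{\,\otimes(r-2)}\otimes f\rho_t\big)(\sfl_W)\pm\frac{\Lambda\epsilon\|f\|}m.
\]
\end{lemma}

\begin{proof}
The left side is a sum over $s_1<\dots<s_{r-2}<t$ of the mass of $\sfl_W$ under a product measure. Its $i$th factor is the point mass at $X_{s_i}$, and its last factor is $f\rho_t$. For $i=r-2,\dots,1$ in turn, we replace the $i$th factor by $\nu_{s_i}$ and then by $\rho_{s_i}$. All factors are restricted to sets not near $\cL$; for spread factors this has a negligible effect. We measure errors in units of $\|f\|/m$.

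In the first replacement the later factors are deterministic, so the error is a martingale indexed by $s_i$. By \eqref{eq:star}, its increments are at most $\Lambda\max_Xd_{i-1}(\{W,X\})\le\Lambda e^{-\lambda/2}$. The total compensator is at most $\Lambda d_{i-1}(\{W\})\le\Lambda$. So the error is at most $\delta^2$, by Freedman's inequality.

In the second replacement, fix the other coordinates. The $i$th factor is then tested on $C_R$, where $R$ consists of $W$ and these coordinates. Apart from a negligible contribution, the coordinates drawn from spread measures are remote, so $R$ is admissible. The error $\epsilon\|C_R\|$ sums to at most $\Lambda\epsilon$, by \eqref{eq:CR}, \eqref{eq:star} and Lemma \ref{lem:crude}.

Finally, the terms on the right with two equal times contribute at most $\Lambda/m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tech}}
We cannot take $\Psi=H_t$ in Lemma \ref{lem:lower}, because $H_t$ is random. Instead we approximate it by a member of a small deterministic family.

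Divide time into \emph{rounds} of $\lceil\delta^2m\rceil$ steps; there are fewer than $\frac12\delta^{-3}$ of them. We construct a deterministic family of \emph{models}, which are sequences of functions $0\le\Psi_s\le\Lambda$. Each round multiplies the number of models by at most $\exp(\delta^{-6})$. So we may assume Lemmas \ref{lem:upper}--\ref{lem:chosen} for all models, all data attached to them below, and all cylinders.

We maintain that, at the start $t$ of a round, some model satisfies $H_s,G_s=\Psi_s\pm\delta/2$ off a tiny set, for all $s\le t$. At $t=0$ take $\Psi_0=0$. Extend the model through the round by $\Psi_s=\Psi_t$. Both $H$ and $G$ increase by at most $\Lambda/m$ per step, so as long as the earlier $G$'s are regular,
\begin{equation}\label{eq:model}
H_s,G_s=\Psi_s\pm\delta\quad\text{off a tiny set.}
\end{equation}
In particular $\nu^{H_s}$ and $\nu^{\Psi_s}$ are spread when $G_s$ is regular. Also \eqref{eq:MF} follows, since $G_t=\Phi_t[H]$ and $\nu^{H_s}=(1\pm O(\delta))\nu^{G_s}$ off a tiny set.

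\smallskip
\emph{Step 1: the open sets.} Suppose that $G_s$ is regular, and write $\Psi=\Psi_s$. We have $H_s=\int\one_{u<s}C_R\,da$. Here $a$ is the measure on pairs $(u,R)$ obtained by summing over past steps $u$ and over $S\in\binom{I_u}{r-2}$, and taking $R=S+X$ with $X\sim\nu_u$. By Lemmas \ref{lem:crude} and \ref{lem:near}(2), for every cylinder $f$,
\begin{equation}\label{eq:a}
\int\|C_R\|\,da\le\Lambda,\qquad \int_{R\text{ near }f}\|C_R\|_f\,da\le\Lambda e^{-\lambda/2}.
\end{equation}

Let $f$ be $1$ or the cylinder of an admissible sunflower, so that $\dam_s(f)=0$. Expand $e^{\Psi-H_s}$, using \eqref{eq:model}, Lemma \ref{lem:upper} and the properties of $M_s$. This gives
\[
\frac{\mu(\one_{Q_s}f)}{\mu(e^{-\Psi})}=\nu^\Psi\big(M_sf(1+\Psi-H_s)\big)\pm\Lambda\delta^2\|f\|.
\]
We claim that $M_s$ may be deleted on the right. For the terms $1$ and $\Psi$ this is Lemma \ref{lem:lower}. For $H_s$, first discard those $R=S+X$ that are near $f$ or whose $X$ is not remote. By \eqref{eq:a} and Lemma \ref{lem:upper} this costs at most $\Lambda\delta^2\|f\|$, with or without $M_s$. For the remaining $R$, apply Lemma \ref{lem:lower} to $fC_R$. A sunflower counted by $\dam_s(fC_R)$ contains one of the at most $r-2$ chosen sets $B$ near $f$, and some $B'\in S$. Its kernel is $B\cap B'$. For fixed $B'$, the integral of $\|C_R\|$ over $S\ni B'$ is at most $\Lambda d_{r-3}(\{B'\})/m\le\Lambda/m$. So the integral of $\|C_R\|\dam_s(fC_R)$ is at most
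\[
\frac\Lambda m\sum_Be^{(r-2)\lambda/2}d_1(\{B\})\le\Lambda e^{-\lambda}.
\]
This proves the claim. Hence
\begin{equation}\label{eq:second}
|Q_s|=(1\pm\Lambda\delta^2)N\mu(e^{-H_s}),\qquad \nu_s(f)=\nu^{H_s}(f)\pm\Lambda\delta^2\|f\|.
\end{equation}
For an arbitrary cylinder $f$, Lemma \ref{lem:upper} and \eqref{eq:model} give $\nu_s(f)\le(1+O(\delta))\nu^{G_s}(f)+e^{O(w)-H^*}$. So $\nu_s$ is spread, and \eqref{eq:Q}--\eqref{eq:adm} hold.

\smallskip
\emph{Step 2: compression.} At the end of the round, let $\Lambda_1$ be the bound in the first part of \eqref{eq:a}. Draw $q=\lceil\delta^{-5}\rceil$ independent pairs $(u_i,R_i)$ from $\|C_R\|\,a/\Lambda_1$, giving the missing probability to a dummy outcome. Let $\cL$ list the members of the $R_i$, and put
\[
H^\sharp_s=\frac{\Lambda_1}q\sum_i\one_{u_i<s}\,C_{R_i}/\|C_{R_i}\|.
\]
Fix $s$ and a cylinder $f$ with at most $r$ roots. The variables $\one_{u_i<s}\one_{R_i\text{ not near }f}\,\nu^{\Psi_s}(fC_{R_i})/\|C_{R_i}\|$ lie in $[0,\Lambda\|f\|]$. By Hoeffding's inequality, a union bound and \eqref{eq:a}, some outcome of the sampling satisfies
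\[
\nu^{\Psi_s}(fH_s)=\nu^{\Psi_s}(fH_s^\sharp)\pm\Lambda\delta^2\|f\|
\]
for all $s$ and all such $f$ not near $\cL$, including $f=1$. Expanding $e^{\Psi_s-H_s}$ again, we see that the model and the sample determine $\nu^{H_s}(f)$ up to $\Lambda\delta^2\|f\|$.

There are at most $\exp(\delta^{-6})$ samples. For every pair of a model and a sample that can arise in this way, fix once and for all a history from which it arises. Let $\rho_s$ be the measures $\nu^{H_s}$ of that history. They are deterministic and spread, and for the actual history
\begin{equation}\label{eq:rep}
\nu^{H_s}(f)=\rho_s(f)\pm\Lambda\delta^2\|f\|\qquad(f\text{ not near }\cL).
\end{equation}

\smallskip
\emph{Step 3: the new model.} Put $\Psi_s'=\Phi_s[\rho]$. Let $W$ be remote and not near $\cL$, which excludes only a tiny set. Replacing one factor at a time by \eqref{eq:rep} gives $G_s(W)=\Psi'_s(W)\pm\Lambda\delta^2$.

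At most $n|\cL|$ chosen sets are near $\cL$. By Lemma \ref{lem:crude}(2), the $S$ containing one of them contribute at most $\Lambda|\cL|e^{-\lambda/2}/m\le\delta^2/m$ to $q_u(W)$. In the other terms, replace $\nu_u$ by $\rho_u$ using \eqref{eq:second} and \eqref{eq:rep}, and apply Lemma \ref{lem:chosen} with $f=1$. Summing over $u<s$ gives $H_s(W)=\Psi'_s(W)\pm\Lambda\delta^2$.

The constants here do not depend on the round, and $\Lambda\delta^2\le\delta/2$. So $\Psi'$ serves as the model for the next round. \qed

\section{Leaving the trajectory}\label{sec:seed}

Let $\chi_j(W)=\one_{j\in W}-p$, and let $y_t(j)=\sum_{s<t}\chi_j(X_s)$ be the centered degree of $j$. For $y\in\mathbb R^n$ write $\langle y,W\rangle=\sum_{j\in W}y(j)$. By Freedman's inequality, except with negligible probability,
\begin{equation}\label{eq:deg}
y_t(j)=\sum_{s<t}\nu_s(\chi_j)\pm\delta m\quad\text{for all }j,t.
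\end{equation}
The \emph{good event} consists of \eqref{eq:deg}, the conclusions of Lemma \ref{lem:crude} and Theorem \ref{thm:tech}, and those of Lemma \ref{lem:chosen} with all $\rho_s=\mu$ and $\cL$ the roots of $f$. It fails with negligible probability, and we work on it unless we say otherwise.

Let $\K$ be the symmetric Markov operator that moves from $W$ to a random other member of a random sunflower containing $W$. Its kernel with respect to $\mu$ is
\begin{equation}\label{eq:K}
\K(W,\cdot)=\frac{m^{r-1}}{(r-1)!}\int C_{S+W}\,\mu^{\otimes(r-2)}(dS).
\end{equation}
Let $\Pi f=\mu(f)+v^{-1}\sum_j\mu(f\chi_j)\chi_j$, where $v=p(1-p)n/(n-1)$. This is the orthogonal projection onto linear functions. The following is proved in the appendix.

\begin{lemma}\label{lem:K}
We have $\K\chi_j=-\theta\chi_j$ with $\theta=(1+O(p))p$. Also $\|\K^i(1-\Pi)f\|_\infty\le n^C(Cp^2)^i\|f\|_\infty$ for all $i\ge0$.
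\end{lemma}

Put $\eta=\delta^{1/2}$, $t_2=\lfloor(rw/2)^{1/(r-1)}m\rfloor$ and $a_t=\prod_{s<t}(1+\theta b_s)$. In this section $t\le t_2$, so $t\le nm$, $b_t\le n/m$ and $\log a_t=pT_t+o(\lambda)$.

\subsection{The linearized equation}
Let $J_t=\sum_{s<t}(G_s-\mu(G_s))$ and $\xi_t=\max_{s<t}(\max G_s-\min G_s)$. Suppose that $\xi_t\le n^{-2}$. Then $\sum_{s<t}\nu^{G_s}=t(1-J_t/t+O(\xi_t^2))\mu$. By induction the earlier $G_s$ are regular, and \eqref{eq:MF} gives
\begin{equation}\label{eq:lin}
G_t=T_t-b_t\K J_t\pm(n\xi_t^2+\Lambda\delta),\qquad J_{t+1}=(1-b_t\K)J_t+e_t,
\end{equation}
where $\mu(e_t)=0$ and $\|e_t\|_\infty\le2n\xi_t^2+\Lambda\delta$. The operator $\prod_{u\le s<t}(1-b_s\K)$ multiplies $\chi_j$ by $a_t/a_u$. By Lemma \ref{lem:K}, its norm on the range of $1-\Pi$ is at most $n^C\exp(Cp^2\sum b_s)\le\min\{\Lambda,n^Ca_t/a_u\}$.

Call $t$ \emph{balanced} if $\|y_s\|_\infty\le4\eta m$ for all $s\le t$. For balanced $t$ we claim that
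\begin{equation}\label{eq:bal}
J_t=-\frac{\langle y_t,\cdot\rangle}v\pm\Lambda\delta m,\qquad G_t=T_t-\frac{\theta b_t}v\langle y_t,\cdot\rangle\pm\Lambda\delta,\qquad \nu_t(\chi_j)=\theta b_ty_t(j)\pm\Lambda\delta.
\end{equation}
Indeed, by induction $\xi_t\le n^C\eta$. So $\|e_s\|_\infty\le\Lambda\delta$ and $\|(1-\Pi)J_t\|_\infty\le\Lambda\delta m$. Applying \eqref{eq:up} to $\one_{j\in\cdot}$ and its complement gives $\nu_s(\chi_j)=-\mu(G_s\chi_j)\pm\Lambda\delta$. Together with \eqref{eq:deg}, this identifies $\Pi J_t$. The rest follows from \eqref{eq:lin}.

For balanced $t$, Theorem \ref{thm:tech} now gives
\begin{equation}\label{eq:numu}
\nu_t(f)\le(1+\Lambda\eta)\mu(f)+\ngl,\qquad \nu_t(C_R)=\mu(C_R)\pm\Lambda\eta\|C_R\|
\end{equation}
for all cylinders $f$ and admissible $R$. So by Lemma \ref{lem:chosen}, if $f$ has at most $r$ roots and $W$ is remote and not near $f$, then
\begin{equation}\label{eq:AK}
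\sum_{S\text{ not near }f}\mu(fC_{S+W})=b_t\K f(W)\pm\Lambda\eta\|f\|/m.
\end{equation}

\subsection{The conflict graph}
Regard $A_t$ as the operator $(A_tf)(W)=\nu_t(A_t(W,\cdot)f)$ on $L^2(\nu_t)$.

\begin{lemma}\label{lem:spec}
Let $t$ be balanced. For remote $W$ we have $h_t(W)=b_t\pm\Lambda\eta/m$ and $A_t\chi_j(W)=-\theta b_t\chi_j(W)\pm\Lambda\eta/m$. If $\nu_t(f)=0$, then $\|A_tf\|_2\le\big((1+o(1))\theta b_t+\eta^c/m\big)\|f\|_2$.
\end{lemma}

\begin{proof}
We drop the subscript $t$. The estimate for $h$ follows from \eqref{eq:h}, \eqref{eq:numu} and \eqref{eq:AK}. The last two also give $Af(W)\le b\K f(W)+\Lambda\eta/m$ for $f=\one_{j\in\cdot}$ and for its complement. These two values of $Af(W)$ add up to $h(W)$, which proves the second estimate.

Restrict $A$ to the remote members of $Q_t$; this changes it negligibly in norm. Let $A^i(W,Y)$ be the kernel of $A^i$ with respect to $\nu$, and $\K^i(W,Y)$ that of $\K^i$ with respect to $\mu$. A nonnegative function of $|W\cap Y|$ is a nonnegative combination of the $2^w$ cylinders with root $W$. So by \eqref{eq:numu}, if such a function is at most $e^{O(\lambda)}$, its row integrals under $\nu$ are at most $1+\Lambda\eta$ times those under $\mu$, plus $\ngl$.

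We claim that for each fixed $i\ge2$,
\begin{equation}\label{eq:Ai}
A^i(W,Y)\le b^i\K^i(W,Y)+E_i(W,Y),\quad\text{where }E_i\ge0,\ \ \nu(E_i(W,\cdot))\le\Lambda\eta m^{-i}.
\end{equation}
By \eqref{eq:K} and \eqref{eq:star}, $\K(\cdot,Y)$ is a mixture of cylinders $C_{S+Y}$ whose norms $\|C_{S+Y}\|$ have total weight at most $\Lambda$. The $S$ near $W$ or near $I_t$ contribute negligibly. So for remote $W,Y$ that are not near each other, \eqref{eq:AK} gives
\begin{equation}\label{eq:AKi}
\sum_S\mu\big(C_{S+W}\K^i(\cdot,Y)\big)\le b\K^{i+1}(W,Y)+\Lambda\eta/m
\end{equation}
when $i=1$. For $i\ge2$ and any $Y$, the same follows by averaging over the intermediate point of $\K\cdot\K^{i-1}$. By \eqref{eq:numu} we may replace $\mu$ by $\nu$ on the left, at the cost of a factor $1+\Lambda\eta$. So \eqref{eq:Ai} for $i$ implies it for $i+1$.

For $i=2$, we have $A^2(W,Y)\le\sum_{S,S'}\nu(C_{S+W}C_{S'+Y})+\ngl$. The terms with $S\cap S'\ne\emptyset$ have row integral at most $q(W)\cdot\Lambda e^{-\lambda/2}/m$, by Lemma \ref{lem:crude}(2). The $Y$ near $W$ are negligible. For the other terms use \eqref{eq:numu}, apply \eqref{eq:AK} with $f=C_{S'+Y}$, and sum over $S'$ by \eqref{eq:AKi} with $W$ and $Y$ exchanged. This proves \eqref{eq:Ai}.

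The row integrals of $A^i$ are $b^i\pm\Lambda\eta m^{-i}$. With \eqref{eq:Ai}, this shows that the symmetric kernel $|A^i-b^i\K^i|$ has row integrals, and hence norm, at most $\Lambda\eta m^{-i}$. Take $i$ even and large. By Lemma \ref{lem:K}, $\K^i(W,Y)$ equals $1+\theta^iv^{-1}\sum_j\chi_j(W)\chi_j(Y)$ plus a function of $|W\cap Y|$ with absolute row integrals $o(\theta^i)$. By \eqref{eq:numu}, the matrix $(\nu(\chi_j\chi_k))$ has norm $(1+o(1))v$. So if $\nu(f)=0$ and $\|f\|_2=1$, then
\[
\|Af\|_2^i\le\langle f,A^if\rangle\le(1+o(1))\theta^ib^i+\Lambda\eta m^{-i},
\]
where the first inequality is Jensen's, applied to the spectral measure of $f$.
\end{proof}

\subsection{The noise is not cancelled}
The error $\Lambda\delta$ in \eqref{eq:bal} is far larger than $m^{-1/2}$, so it could conceivably hold the process on its trajectory. We exclude this by showing that the accumulated error is insensitive to each single choice. Let $t_0$ be the first time with $\|y_t\|_\infty\ge\eta m$, or $t_2$ if there is none.

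\begin{lemma}\label{lem:seed}
A.a.s.\ $t_0<t_2$, $\log a_{t_0}=\log(\eta\sqrt m)+O(\log n)$, and $\|y_{t_0}\|_2^2\ge n\|y_{t_0}\|_\infty^2/\log^2n$.
\end{lemma}

\begin{proof}
Fix $j$. For a sunflower-free family $I$ of size $t$, let $\nu_I$ be uniform on its open sets, let $y_I$ be its centered degree vector, and put
\[
\sR(I)=\frac{\nu_I(\chi_j)-\theta b_ty_I(j)}{a_{t+1}},\qquad \sk(I)=\frac{\Lambda_0}m\min\Big\{1,\Big(\frac{\|y_I\|_\infty}{\eta m}-1\Big)_+\Big\}.
\]
Then
\begin{equation}\label{eq:yZ}
\frac{y_t(j)}{a_t}=Z_t(j)+\sum_{s<t}\sR(I_s),\qquad Z_t(j)=\sum_{s<t}\frac{\chi_j(X_s)-\nu_s(\chi_j)}{a_{s+1}}.
\end{equation}
If $|I|\ge t_2$ or $I$ is maximal, put $\sR(I)=\sU(I)=\sV(I)=0$, and freeze the process at $I$. Otherwise define recursively
\[
\sV(I)=\sR(I)+\nu_I(\sU(I+\cdot)),\qquad \sU(I)=(1-\sk(I))\sV(I).
\]
With $\sS_t=\prod_{s<t}(1-\sk(I_s))$, the process $N_t=\sum_{s<t}\sS_{s+1}\sR(I_s)+\sS_t\sU(I_t)$ is a martingale. We have $N_0=0$, because $\sU(\emptyset)$ does not depend on $j$ and sums to $0$ over $j$.

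All these quantities are at most $e^{O(\lambda)}$, so events of negligible probability do not affect their moments. By \eqref{eq:deg} and \eqref{eq:bal}, $\|y_t\|_\infty$ needs at least $m/n^C$ steps to pass from $2\eta m$ to $4\eta m$. So $\sS_t$ is negligible unless $t$ is balanced. For balanced $t$ we have $|\sR(I_t)|\le\Lambda\delta/a_t$. Taking conditional expectations shows that, except with negligible probability,
\begin{equation}\label{eq:V}
\sS_t|\sV(I_t)|\le\Lambda\delta m/a_t\quad\text{for all }t.
\end{equation}

For $W$ open, let $\sd_I(W)=\sU(I+W)-\sU(I)$, and put $x_t^2=\E\,\sS_t^2\,\nu_t(\sd_{I_t}^2)$. For $I=I_t$ and $t\le t_2-2$, the recursion gives
\begin{align*}
\sd_I(W)={}&(1-\sk(I))\Big\{\int\sd_{I+X}(W)\,\nu_{I+W}(dX)+(\nu_{I+W}-\nu_I)(\sd_I)+\big(\sR(I+W)-\sR(I)\big)\Big\}\\
&-\big(\sk(I+W)-\sk(I)\big)\sV(I+W).
\end{align*}
We bound the four terms in the norm that defines $x_t$. We may assume that $t$ is balanced and that $W$ and $X$ are remote.
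\begin{itemize}
\item We have $\nu_I(W)\nu_{I+W}(X)=\nu_I(X)\nu_{I+X}(W)\frac{1-h_t(X)}{1-h_t(W)}$. By Jensen's inequality and Lemma \ref{lem:spec}, the first term contributes at most $(1+\Lambda\eta/m)x_{t+1}$.
\item For any $f$ we have $(\nu_{I+W}-\nu_I)(f)=-A_t(f-\nu_t(f))(W)/(1-h_t(W))$. So the second term contributes at most $((1+o(1))\theta b_t+2\eta^c/m)x_t$.
\item The same identity with $f=\chi_j$ gives $(\nu_{I+W}-\nu_I)(\chi_j)=\theta b_t\chi_j(W)\pm\Lambda\eta/m$. The main term cancels against the change in $y_I(j)$, and $|b_{t+1}-b_t|\le\Lambda/m^2$. So the third term is at most $\Lambda\eta/(ma_t)$.
\item Since $|\sk(I+W)-\sk(I)|\le\Lambda_0/(\eta m^2)$, \eqref{eq:V} bounds the fourth term by $\Lambda\eta/(ma_t)$.
\end{itemize}
Also $x_{t_2-1}\le\Lambda\delta/a_{t_2}$. As $\sum\theta b_t=O(\lambda)$, backward induction gives $a_tx_t\le\eta e^{o(\lambda)}$.

Hence $\E N_{t_2}^2\le\sum x_t^2\le\eta^2e^{o(\lambda)}m$. By Doob's inequality, a.a.s.\ $|N_t|\le\sqrt{\eta m}$ for all $t$ and $j$. Since $\sS_{t_0}=1$, \eqref{eq:yZ} and \eqref{eq:V} give
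\begin{equation}\label{eq:yt0}
y_{t_0}(j)=a_{t_0}\big(Z_{t_0}(j)\pm\sqrt{\eta m}\big)\pm\Lambda\eta^2m.
\end{equation}

Let $\sigma_0^2=p\sum_{s<t_2}a_{s+1}^{-2}$, so that $pm/2\le\sigma_0^2\le nm$. By Freedman's inequality, a.a.s.\ $\|Z_{t_0}\|_\infty\le\frac12\sigma_0\log n$. It follows that $a_{t_0}\ge e^{\lambda/2}$: this holds by \eqref{eq:yt0} if $t_0<t_2$, and directly otherwise. Hence $p\sum_{s<t_0}a_{s+1}^{-2}=(1-o(1))\sigma_0^2$.

For $s<t_0$ we have $\|Z_{s+1}-Z_s\|_2^2=(1+o(1))w/a_{s+1}^2$. Subtracting the sum of these from $\|Z_t\|_2^2$ leaves a martingale. Its variance is $O(n\sigma_0^4)$, because the covariance matrix of $\nu_s$ has norm $O(p)$. So a.a.s.\ $\|Z_{t_0}\|_2^2=(1+o(1))n\sigma_0^2$.

Now $\|y_{t_0}\|_\infty\le\eta m+1$, so \eqref{eq:yt0} forces $a_{t_0}\sigma_0\le2\eta m$. This rules out $t_0=t_2$, as $a_{t_2}=m^{1+o(1)}$. So $\|y_{t_0}\|_\infty\ge\eta m$, and \eqref{eq:yt0} gives $a_{t_0}\sigma_0\log n\ge\eta m$. The error terms in \eqref{eq:yt0} are therefore $o(a_{t_0}\sigma_0)$, and the lemma follows.
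\end{proof}

\subsection{Amplification}
Assume the conclusion of Lemma \ref{lem:seed}, and put $g=y_{t_0}/\|y_{t_0}\|_\infty$. Then
\[
\sum_jg_j=0,\qquad \|g\|_\infty=1,\qquad \sigma^2:=\frac1n\sum_jg_j^2\ge\frac1{\log^2n}.
\]
For $t\ge t_0$ let $\kappa_t=\theta b_t(a_t/a_{t_0})\|y_{t_0}\|_\infty/v$. This increases with $t$, and $\eta/2\le\kappa_{t_0}\le n^C\eta$.

Let $C_0$ be a large constant. We claim that as long as $\kappa_t\le2n^{-C_0}$,
\begin{equation}\label{eq:amp}
J_t=-\frac{\kappa_t}{\theta b_t}\big(\langle g,\cdot\rangle\pm n^{-3}\big),\qquad G_t=T_t-\kappa_t\big(\langle g,\cdot\rangle\pm n^{-1}\big).
\end{equation}
By induction $\xi_s\le n^C\kappa_s$ for $t_0\le s\le t$, with $C$ independent of $C_0$. Solve \eqref{eq:lin}, starting from \eqref{eq:bal} at $t_0$. Since $\kappa_sa_t/a_s\le\kappa_t$, the error in $J_t$ is at most $n^Cm\kappa_t^2+\Lambda\delta m\,a_t/a_{t_0}$. Divided by $\kappa_t/(\theta b_t)$, this is at most $n^C\kappa_t+\Lambda\eta\le n^{-3}$. The formula for $G_t$ then follows from \eqref{eq:lin}.

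Let $t_1$ be the first time with $\kappa_t\ge n^{-C_0}$, and put $\kappa=\kappa_{t_1}$. Then $\log a_{t_1}=\frac12\log m+O(\log n)$, so
\begin{equation}\label{eq:t1}
T_{t_1}=(r/4+o(1))w,\qquad G_t=T_t\pm n^{-2}\quad(t\le t_1).
\end{equation}
In particular $t_1<t_2$. Finally, $\theta b_{t_1}t_1\ge\lambda$, so \eqref{eq:amp} shows that $\sum_{s<t_1}\nu^{G_s}$ is $O(\kappa/\lambda)$-smooth.

\section{Beyond the trajectory}\label{sec:late}

The rest of the argument is deterministic. Let $c_0$ be a small constant and $C_1$ a large one, and put
\[
\ell^*=C_1L/p,\qquad z=c_0/p,\qquad \gamma=L^{3/2}\lambda^{-1/2}\log^3n,\qquad \epsilon=C(p+\gamma).
\]
The choice of $L$ gives $\epsilon L\log^2n=o(1)$, $L^2\log^6n=o(z)$ and $\ell^*=o(w)$. We write $\zeta$ for any quantity that is $O(e^{-L^2})$.

For $t\ge t_1$ define
\[
F_t=\Phi_t[G]-\Phi_{t_1}[G],\qquad \tilde F_t=\min\{F_t,r\ell^*\},\qquad \ell_t=-\log\nu^{G_{t_1}}(e^{-\tilde F_t}),\qquad \rho_t=e^{\ell_t-\tilde F_t}\nu^{G_{t_1}}.
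\]
Both $\tilde F_t$ and $\ell_t$ increase with $t$. For $t<t_1$ put $\rho_t=\nu^{G_t}$. We prove by induction that for all $t_1\le t\le\tm$,
\begin{equation}\label{eq:ind}
\rho_t\text{ is $\gamma$-smooth}\qquad\text{and}\qquad\ell_t\le\ell^*.
\end{equation}
This is clear for $t=t_1$. Fix $t$ and assume it for all earlier times.

By \eqref{eq:MF}, for $t_1\le s<t$ in turn we have $G_s=G_{t_1}+F_s\pm\Lambda\delta$. Hence
\[
\nu^{G_s}\le2\rho_s,\qquad \rho_s\le2e^{\ell^*}\mu,\qquad \nu^{G_s}=(1\pm\zeta)\rho_s\pm Ce^{-(r-1)\ell^*}\mu,
\]
and $G_s$ is regular by Lemma \ref{lem:cyl}. Therefore
\begin{equation}\label{eq:F}
F_s=\Phi_s[\rho]-\Phi_{t_1}[\rho]\pm\zeta\qquad(t_1\le s\le t).
\end{equation}
So we may think of $F_t(W)$ as the weight of the tuples in $\sfl_W$ whose members carry time labels below $t$, at least one label being \emph{late}, that is, at least $t_1$. We merge the other labels into a single \emph{early} label. Its measure $\bar\rho_{t_1}$ is $O(\kappa/\lambda)$-smooth.

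\subsection{Steady sets}
Call $X$ \emph{steady} at time $s\ge t_1$ if $\rho_s(X)\ge e^{-z}\rho_u(X)$ for all $t_1\le u\le s$. Equivalently, $(\tilde F_s-\tilde F_u)(X)\le\ell_s-\ell_u+z$ for all these $u$.

\begin{lemma}\label{lem:steady}
The tuples in $\sfl_W$ with a late member that is not steady at its label have weight at most $re^{-z/2}\Phi_t[\rho](W)$.
\end{lemma}

\begin{proof}
Take any $r$ measures from among $\mu$ and the $\rho_s$ with $s<t$. Let $\psi(W)$ be the mass of $\sfl_W$ under the product of the last $r-1$. By Lemma \ref{lem:switch}, $\log\psi$ is $O(p\gamma)$-Lipschitz. By H\"older's inequality with exponent $q=1/(pL)$, the first measure gives $\psi$ an integral at most
\[
(2e^{\ell^*})^{1/q}\mu(\psi^q)^{1/q}\le\mu(\psi)\exp\big(O(\ell^*/q+qwp^2\gamma^2)\big)=e^{o(z)}\mu(\psi).
\]
Replacing the measures by $\mu$ one at a time, we find that they produce a sunflower with probability at most $e^{o(z)}m^{-(r-1)}$.

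Let $t_1\le u'\le u<t$ with $u-u'\le me^{-z/8}$. By Jensen's inequality and \eqref{eq:F}, $\ell_u-\ell_{u'}\le\rho_{u'}(F_u-F_{u'})\le1$, and so $\rho_u\le e\rho_{u'}$. For $u'<t_1$ we have $\rho_{t_1}\le2\rho_{u'}$. Summing over $u'\in[u-me^{-z/8},u]$ gives $\rho_u\le Ce^{z/8}\bar\rho_t/m$. Hence the unsteady parts of the $\rho_s$ add up to at most $Ct\,e^{-7z/8}\bar\rho_t/m\le e^{-z/2}\bar\rho_t$.
\end{proof}

A \emph{base} is a $(w-1)$-subset of $[n]$, and its \emph{extensions} are the members of $\V$ containing it. A base is \emph{steady} at time $s$ if some extension is. It is \emph{relevant} at time $s$ if $F_s\le r\ell^*$ at some extension. In that case $F_s\le2r\ell^*$ at all extensions, by \eqref{eq:F} and Lemma \ref{lem:switch}, and the weight in Lemma \ref{lem:steady}, taken at time $s$, is at most $\zeta$. If a base is steady at a time $s<t$, then $\tilde F_s\le\ell^*+z+1$ at all its extensions. So it is relevant, and $\tilde F_s=F_s$ there.

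Let $\rho_s^*(X)=\min_{j\notin X}\rho_s(X+j)$ for a base $X$. By smoothness, $\sum_X\rho_s^*(X)=(1+o(1))p$. For bases $X,Y$ define the symmetric quantity
\[
\beta_t(Y,X)=\frac1{(r-2)!}\,\bar\rho_t^{\,\otimes(r-2)}\big(\{S:\ Y,X\text{ and the members of $S$ have equal pairwise intersections}\}\big).
\]
For a function $\phi$ of a time and a base, put
\[
(P\phi)_t(Y)=\sum_{t_1\le s<t}\ \sum_{X\text{ steady at }s}\rho_s^*(X)\beta_t(Y,X)\phi_s(X).
\]
These definitions, and the estimates below, also apply with $t$ replaced by any earlier time.

Let $W=Y+k$ and $t_1\le u\le t$. Then
\begin{align}
\sum_{u\le s<t}\sum_X\rho_s^*(X)\beta_t(Y,X)&\le Cp(F_t-F_u)(W)+\zeta,\label{eq:mass1}\\
\sum_{u\le s<t}\ \sum_{X\text{ steady at }s}\rho_s^*(X)\beta_s(Y,X)&\ge cp(F_t-F_u)(W)-\zeta\qquad\text{if }F_u(W)\le2r\ell^*,\label{eq:mass2}
\end{align}
with $c,C$ depending only on $r$.

For \eqref{eq:mass1}, add an unused element to $X$. There are at least $n/2$ ways to do so and at most $w$ ways back. By Lemma \ref{lem:switch}, at least half of the resulting weight avoids $k$, and so lies in $\sfl_W$.

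For \eqref{eq:mass2}, take the tuples in $\sfl_W$ whose last label is in $[u,t)$. Those with $k$ in the kernel carry a proportion $O(p^2)$ of the weight. Those with two equal labels, or with a kernel larger than $w/2$, have weight at most $\zeta$. Those with an unsteady member are bounded by Lemma \ref{lem:steady}. In each remaining tuple, delete a non-kernel element of the last member. There are at least $w/2$ ways to do so and at most $n$ ways back.

\subsection{The bias keeps its shape}
For a base $Y$ and $j,k\notin Y$, define
\[
\Delta^t_{jk}(Y)=(G_{t_1}+F_t)(Y+k)-(G_{t_1}+F_t)(Y+j),
\]
\[
\Gamma_t(Y)=\max_{j,k\notin Y}|\Delta^t_{jk}(Y)|,\qquad B_t(Y)=\frac1{n^2}\sum_{j,k\notin Y}(g_j-g_k)\Delta^t_{jk}(Y).
\]
We compare both quantities with $\phi=\kappa\sum_{i\ge0}P^i1$, the solution of $\phi=\kappa+P\phi$.

\begin{lemma}\label{lem:cone}
At every relevant base, at every time up to $t$, we have $\Gamma\le4\phi\le\gamma/2$. Consequently $\rho_t$ is $\gamma$-smooth.
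\end{lemma}

\begin{proof}
\emph{A recursion.} Let $Y$ be relevant at time $t$. Pair each tuple in $\sfl_{Y+k}$ with its image in $\sfl_{Y+j}$ under the transposition of $j$ and $k$. Tuples that avoid both elements cancel. In any other tuple, either $k$ is in the kernel, or $k$ is absent and $j$ lies in exactly one member. By Lemma \ref{lem:switch}, these carry a proportion $O(p)$ of the weight. So moving early members changes the total by $O(p\ell^*\kappa/\lambda)$. By Lemma \ref{lem:steady}, moving unsteady members changes it by $\zeta$.

The tuples in which $k$ is absent and $j$ lies in a late member contribute
\[
\mathcal M_{jk}=\frac1{(r-2)!}\sum_{t_1\le s<t}\ \sum_{X,S}\big(\rho_s(X+j)-\rho_s(X+k)\big)\bar\rho_t^{\,\otimes(r-2)}(S).
\]
Here $X$ and $S$ avoid $j,k$ and are as in the definition of $\beta_t(Y,X)$. For steady $X$, the difference in brackets equals $\rho_s^*(X)(\Delta^s_{jk}(X)\pm C\gamma\Gamma_s(X))$. For fixed $X$, requiring $S$ to avoid $j,k$ removes a proportion $O(p)$ of $\beta_t(Y,X)$. Thus
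\begin{equation}\label{eq:M}
\mathcal M_{jk}=\sum_{t_1\le s<t}\ \sum_{X\not\ni j,k\text{ steady}}\rho_s^*(X)\beta_t(Y,X)\Delta^s_{jk}(X)\pm\epsilon(P\Gamma)_t(Y)\pm\zeta.
\end{equation}

Now suppose that $k$ is in the kernel. A steady member $X+k$ with label $s$ changes the weight of its tuple by a proportion $O(\Gamma_s(X))$. Replace $k$ in each of the other $r-2$ members by distinct unused elements. There are at least $(n/2)^{r-2}$ ways to do so and at most $w^{r-2}$ ways back, and we obtain a term of $\beta_t(Y,X)$. So these members contribute $O(p)(P\Gamma)_t(Y)$.

Adding the gradient of $G_{t_1}$ from \eqref{eq:amp}, we get
\[
\Delta^t_{jk}(Y)=\kappa(g_j-g_k)+\mathcal M_{jk}\pm\epsilon(P\Gamma)_t(Y)\pm\kappa\lambda^{-1/2}.
\]
Omitting the pairs that meet $Y$ changes $B_s(X)$ by $O(p)\Gamma_s(X)$, and $n^{-2}\sum_{j,k\notin Y}(g_j-g_k)^2=2\sigma^2-O(p)$. Therefore, at relevant bases,
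\begin{equation}\label{eq:rec}
\Gamma\le3\kappa+(1+2\epsilon)P\Gamma,\qquad B\ge\sigma^2\kappa+PB-C\epsilon P\Gamma.
\end{equation}

\smallskip
\emph{Few iterations matter.} Let $Y$ be steady at a time $s<t$, and let $x\ge0$. By \eqref{eq:mass1}, the times $u$ with $p(\ell_s-\ell_u)\le x$ contribute at most $C(x+c_0)+\zeta$ to $(P1)_s(Y)$. Integrating over $x$ against $c_0^{-1}e^{-x/c_0}$ gives
\[
P(e^{p\ell/c_0})\le(2Cc_0+\zeta)e^{p\ell/c_0}\le\tfrac14e^{p\ell/c_0}
\]
at steady bases, provided that $c_0$ is small. At relevant bases, \eqref{eq:mass1} gives $P1=O(L)$. So $P^i1\le4^{-i}e^{O(L)}$ there.

Now iterate \eqref{eq:rec}. For a suitable constant $C'$, the terms with more than $C'L$ iterations total $o(\kappa\sigma^2)$. Since $\epsilon L=o(\sigma^2)$, we obtain
\begin{equation}\label{eq:cone}
\Gamma\le3\kappa\sum_i(1+2\epsilon)^iP^i1\le4\phi,\qquad B\ge\sigma^2\phi-C\epsilon\kappa\sum_ii(1+2\epsilon)^iP^i1\ge\frac{\sigma^2}2\phi.
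\end{equation}

\smallskip
\emph{The bound on $\phi$.} Let $\mathcal M=n^{-2}\sum_{j,k\notin Y}(g_j-g_k)\mathcal M_{jk}$. By \eqref{eq:M} and \eqref{eq:cone}, $\mathcal M\ge\frac13\sigma^2(P\phi)_t(Y)-\zeta$.

For an upper bound, fix $s$ and $S$. Let $U$ be the union of $Y$ and the members of $S$, let $K$ be their kernel, and let $\bar g$ be the mean of $g$ outside $U$. Then
\[
\sum_{X,j,k}(g_j-g_k)\big(\rho_s(X+j)-\rho_s(X+k)\big)=2(n-|U|)\sum_{X'\in\V:\,X'\cap U=K}\rho_s(X')\sum_{j\in X'\setminus U}(g_j-\bar g).
\]
By Hoeffding's inequality, the innermost sum is $O(\sqrt{w\ell^*})$ for all but a proportion $e^{-r\ell^*}$ of the $X'$. All our measures are at most $2e^{\ell^*}\mu$, so the exceptions contribute at most $\zeta$ in total. The other tuples have total weight $O(\ell^*)$, as in the proof of \eqref{eq:mass1}. Hence $\mathcal M=O(\ell^*\sqrt{w\ell^*}/n)=O(L^{3/2}\lambda^{-1/2})$. It follows that
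\[
\phi_t(Y)=\kappa+(P\phi)_t(Y)=O(L^{3/2}\lambda^{-1/2}\log^2n)\le\gamma/8.
\]

Finally, $\tilde F_t$ is constant on the extensions of a base that is not relevant, and $G_{t_1}$ is $3\kappa$-Lipschitz. So $\rho_t$ is $\gamma$-smooth.
\end{proof}

\subsection{Losing open sets takes a long time}

\begin{lemma}\label{lem:growth}
We have $p\ell_t\le C_2L$, where $C_2$ does not depend on $C_1$.
\end{lemma}

\begin{proof}
Define
\[
\cA_t=\sum_{t_1\le s<t}\ \sum_{X\text{ steady at }s}\rho_s^*(X)\phi_s(X).
\]
By Lemma \ref{lem:cone}, $\phi\le1$ in this sum, so $\cA_t\le\tm$. Use $\phi\ge P\phi$, exchange the order of summation by the symmetry of $\beta$, and apply \eqref{eq:mass2}. This gives
\begin{align*}
\cA_t&\ge\sum_s\sum_{X\text{ steady}}\rho_s^*(X)\phi_s(X)\sum_{s<u<t}\ \sum_{Y\text{ steady at }u}\rho_u^*(Y)\beta_u(X,Y)\\
&\ge\sum_s\sum_{X\text{ steady}}\rho_s^*(X)\phi_s(X)\Big(cp\max_{W\supset X}(F_t-F_s)(W)-\zeta\Big).
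\end{align*}
Since $\rho_s(e^{\tilde F_s-\tilde F_t})=e^{\ell_s-\ell_t}$, Markov's inequality shows that $F_t-F_s\ge\ell_t-\ell_s-1/p$ outside a set of $\rho_s$-measure $e^{-1/p}$. So there is a constant $C_3=C_3(r)$ such that, for $t_1\le t'<t''\le t$,
\[
\ell_{t''}-\ell_{t'}\ge C_3/p\quad\Longrightarrow\quad\cA_{t''}\ge2\cA_{t'}-\zeta\tm.
\]

To start the doubling, let $t'=t_1+\lceil m/n^2\rceil$. For $t_1\le s\le\min\{t',t\}$, induction gives $\ell_s\le1$, $\rho_s\le6\mu$ and $F_s=O(1/n)$. We may therefore assume that $t>t'$. All sets are steady up to time $t'$, so $\cA_{t'}\ge\kappa pm/(2n^2)$, which is much larger than $\zeta\tm$. As $\ell$ increases by at most $1$ per step, we conclude that
\[
e^Lm\ge\cA_t\ge2^{p\ell_t/(2C_3)}n^{-C}m.
\]
Since $\log n=o(L)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:open}]
Take $C_1=C_2$. Lemmas \ref{lem:cone} and \ref{lem:growth} complete the induction for \eqref{eq:ind}. So a.a.s.\ $G_t$ is regular for all $t\le\tm$, and \eqref{eq:Q} applies throughout. For $t\le t_1$ it gives $|Q_t|=(1+o(1))Ne^{-T_t}$, by \eqref{eq:t1}. For $t_1\le t\le\tm$ it gives $|Q_t|=(1+o(1))Ne^{-T_{t_1}-\ell_t}$. Here $T_{t_1}=(r/4+o(1))w$ and $0\le\ell_t\le\ell^*=o(w)$. This proves Theorem \ref{thm:open}. In particular $Q_{\tm}\ne\emptyset$, which proves Theorem \ref{thm:main}.
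\end{proof}

\section{Concluding remarks}

The order of the logarithm of the final size remains open. It is at least $\log m+L$, where $\log m=(r/2+o(1))w^2/n$, and it is $O(w\log\log w)$ by \cite{ALWZ}. At the step where our analysis ends there are still $N^{1-o(1)}$ open sets, so there is no sign that the process is about to stop.

Our method needs the law of the next set to be smooth. We expect, but have not proved, that smoothness eventually fails, with a few elements entering most of the new sets. From then on, sunflowers whose kernels contain those elements should matter. It would be interesting to know whether the process goes on to build a family of size $e^{\Omega(w)}$, as in the construction of Erd\H{o}s and Rado.

\appendix
\section{Analytic considerations}

\begin{lemma}\label{lem:cyl}
If $\rho$ is a $\gamma$-smooth probability measure and $\gamma=o(1)$, then $\rho(f)\le e^{3r\gamma\lambda}\|f\|_0$ for every cylinder $f$. Moreover $m=e^{r\lambda/2+O(p\lambda+1)}$.
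\end{lemma}

\begin{proof}
Reveal whether each element of $U$ lies in $X$, starting with the elements of $K$. At every stage, the unrevealed elements have conditional probabilities within a factor $e^\gamma$ of each other. Writing $k=|K|$ and $u=|U|\le3rw$, we get
\[
\rho(f)\le(e^\gamma p)^k\exp\big(-e^{-\gamma}(u-k)(w-k)/n\big)\le e^{3r\gamma\lambda}e^{-pu}(2p)^k.
\]

The number $(r-1)!/m^{r-1}$ is the probability that $r$ random sets form a sunflower. The empty kernel contributes $\exp(-\binom r2\lambda+O(p\lambda))$. By the first part with $\gamma=0$, all kernels together contribute at most $\exp(-\binom r2\lambda)(1+9p^2)^w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
The product $f_1f_2f_3$ is zero or a cylinder whose set $K$ has size at least $\frac13(|K_1|+|K_2|+|K_3|)$. This gives \eqref{eq:prod}.

A $b$-sunflower $R$ with kernel $K$ has $bw-(b-1)|K|$ elements, and $p|K|\le\hat k$. So $\|C_R\|\le e^{-b\lambda}p^{\hat k/4}$, which gives \eqref{eq:CR}. Combined with \eqref{eq:prod} and the identity
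\[
\tfrac r2-b-\tfrac12b(r-b-1)=-\tfrac12(b-1)(r-b),
\]
it also gives \eqref{eq:star} for $b\ge2$.

For $R=\{W\}$ we need $\rho(f\cdot p^{\min\{|\cdot\cap W|,\lambda\}/4})\le\Lambda e^{-\lambda}\|f\|$. The sets meeting $W$ in more than $\lambda$ elements contribute at most $\Lambda p^{\lambda/4}\|f\|$. If $f$ has data $U,K$, the others contribute at most
\[
\Lambda e^{-p|U|-\lambda}\sum_{J\subseteq W}p^{|J|/4}(2p)^{|K\cup J|}+\ngl\le\Lambda e^{-p|U|-\lambda}(4p)^{|K|}(1+2p^{5/4})^w+\ngl\le\Lambda e^{-\lambda}\|f\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:switch}
Fix between $1$ and $r-1$ sets, each of size $w$ or $w-1$. Consider their completions by further distinct members of $\V$ to a list of $r$ sets with equal pairwise intersections. Weight the completions by a product of $\gamma$-smooth measures, where $\gamma\le1$.
\begin{enumerate}
\item The completions that use a given element outside the fixed sets carry a proportion $O(p)$ of the weight.
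\item If only $W\in\V$ is fixed, those with a given element of $W$ in the kernel carry a proportion $O(p^2)$. The logarithm of the total weight is an $O(p\gamma)$-Lipschitz function of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the element lies in exactly one set. Replace it by an unused element; there are at least $n/2$ ways to do so and at most $rw$ ways back. In (2), replace the element in each of the $r-1$ other sets by distinct unused elements; there are at least $(n/2)^{r-1}$ ways to do so and at most $w^{r-1}$ ways back. In both cases the weight changes by a bounded factor.

Finally, a transposition that moves $W$ affects only a proportion $O(p)$ of the weight, and it changes that part by a factor $e^{O(\gamma)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
A step of $\K$ from $W$ chooses a kernel size $s$, and then takes $s$ random elements of $W$ and $w-s$ random elements outside $W$. By Lemma \ref{lem:switch}, $\E s=O(p^2w)$. Direct calculation gives $\K\chi_j=-\theta\chi_j$ with $\theta=(p-\E s/w)/(1-p)$.

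Let $[f]$ be the maximum of $\|(1-\pi)(1-\pi')f\|_\infty$ over pairs of disjoint transpositions $\pi,\pi'$. The function $(1-\pi)(1-\pi')f$ vanishes except at sets moved by both. From such a set, a step of $\K$ reaches another with probability $O(\E(p+s/w)^2)=O(p^2)$. Since $\K$ commutes with permutations, $[\K f]\le Cp^2[f]$.

As $\K$ commutes with $\Pi$, it remains to show that $\|(1-\Pi)f\|_\infty\le n^C[f]$. For fixed $j,k$, the difference $f(Y+j)-f(Y+k)$ changes by at most $[f]$ when one element of $Y$ is exchanged. So it equals $c_{jk}\pm w[f]$ for a constant $c_{jk}$. Evaluating at a common $Y$ shows that $c_{jk}=c_{j1}-c_{k1}\pm3w[f]$. Hence $f(W)-\sum_{j\in W}c_{j1}$ is $4w[f]$-Lipschitz, and so it is within $4w^2[f]$ of a constant. Since $\Pi$ fixes linear functions and has norm at most $n^C$ on $L^\infty$, we are done.
\end{proof}

\end{document}
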